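\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{example}[teor]{Example}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\title{Rank jumps on rational elliptic surfaces\\ and weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a rational elliptic surface over a number field have a conic bundle ramified at its only nonreduced fiber. Costa and Salgado proved that the fibers whose rank exceeds the generic rank by at least $3$ form a non-thin set. We give a short proof, which needs neither Faltings' theorem nor any earlier theorem on rank jumps. It shows more: these fibers are dense in every finite product of completions of the ground field.
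\end{abstract}

\noindent\textbf{Keywords:} Elliptic surfaces, conic bundles, rank jumps, thin sets, weak approximation.

\section{Introduction}

Let $\pi:X\to\P^1$ be a geometrically rational elliptic surface over a number field $k$. We write $r$ for its generic rank and $r_t$ for the rank of the smooth fiber above $t\in\P^1(k)$, both over $k$. Our subject is the main arithmetic theorem of Costa's thesis \cite[Chapter~5]{Cos23}, obtained jointly with Salgado \cite[Thm.~1.1]{CS22}. The geometric Chapters 3 and 4 of the thesis treat separate questions, which we do not consider.

\begin{teor}[Costa--Salgado]\label{thm:main}
If $X$ has an RNRF-conic bundle (Definition~\ref{def:RNRF}), then the set $\{t\in\P^1(k)\mid r_t\geq r+3\}$ is not thin.
\end{teor}

The method goes back to N\'eron \cite{Ner56}: three rational bisections with a common branch point give a base change of genus $1$, over which there are three new sections. Salgado \cite{Sal12} let the bisections move in a conic bundle, and Loughran and Salgado \cite{LS22} obtained in this way a jump of $2$ on a non-thin set. The proof of Theorem~\ref{thm:main} in \cite[\S5.4]{Cos23} builds on these works. It takes from \cite{LS22} two base changes and the Zariski density of rational points on the resulting surface. It then gets a third section from Salgado's theorem on pencils \cite[Cor.~4.3]{Sal12}, and escapes a given thin set by Faltings' theorem.

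We keep N\'eron's base change and dispense with these inputs by proving a stronger statement. For a finite nonempty set $S$ of places of $k$, put $k_S:=\prod_{v\in S}k_v$.

\begin{teor}\label{thm:dense}
If $X$ has an RNRF-conic bundle, then $\{t\in k\mid r_t\geq r+3\}$ is dense in $k_S$ for every $S$.
\end{teor}

Our strategy is to show that \emph{a fiber of positive rank is a limit of fibers of rank at least $r+3$}. We take the conics through three rational points of such a fiber, say the one at $t=0$. Their fiber product is given by three equations $w_i^2=1-t/b_i$. This is a curve of genus $1$ with a rational point above $t=0$, and it has positive rank for almost every choice of the third conic. By compactness, its rational points accumulate above $t=0$. It remains to find fibers of positive rank everywhere in $k_S$, and this is easy because $X$ turns out to be rational over $k$.

Several ingredients are borrowed. Ramification over a smooth fiber was used by Bogomolov and Tschinkel \cite{BT98} to exclude torsion, and by Pasten and Salgado \cite{PS24} to produce independent sections (see also \cite[\S2.2]{GS25}). The fact that one branch point of the conics moves is in \cite{LS22}. Weak approximation was applied to rank jumps by Colliot-Th\'el\`ene \cite{CT20}, who obtained a jump of $1$ on a non-thin set, and of $2$ under complex multiplication. The system $w_i^2=1-t/b_i$ is Fermat's triple equation. Our contribution is to combine these ideas around a single fiber, so that compactness and the standard local test for thinness take the place of Faltings' theorem.

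The text is arranged as follows. Section~\ref{sec:prelim} collects definitions and classical facts. In Section~\ref{sec:coordinates} we put coordinates on $X$, and in Section~\ref{sec:base_change} we show that $n$ conics raise the rank by $n$. Section~\ref{sec:Fermat} treats the triple equation. The two theorems are proven in Section~\ref{sec:proof} and illustrated in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is smooth, projective and geometrically rational, and $\pi$ is relatively minimal with a section over $k$. The generic fiber is an elliptic curve $E$ over $K:=k(t)$, and $r$ is the rank of $E(K)$. \emph{Almost all} means all but finitely many.

\subsection{Conic bundles}

A \emph{conic bundle} on $X$ is a $k$-morphism $\varphi:X\to\P^1$ whose generic fiber is a smooth, geometrically integral curve of genus $0$. We call its fibers \emph{conics}. The fibers of $\pi$ are anticanonical, so by adjunction $\pi$ has degree $2$ on a general conic.

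\begin{defi}[{\cite[\S5.2]{Cos23}}]\label{def:RNRF}
A conic bundle is \emph{RNRF} (ramified at a nonreduced fiber) if $\pi$ has exactly one nonreduced geometric fiber $F$ and every conic meets a multiple component of $F$. Equivalently, $F$ is unique and the general conic is ramified over $\pi(F)$.
\end{defi}

By uniqueness $\pi(F)$ is a $k$-point. We choose the coordinate $t$ so that $\pi(F)=\infty$.

\subsection{Specialization}

Let $C$ be a smooth, projective, geometrically integral curve over $k$, and let $A$ be an elliptic curve over $k(C)$. We use each of the following facts twice.

\begin{teor}[{\cite[Thm.~C]{Sil83}}]\label{thm:Silverman}
If $A$ has a place of bad reduction, so that it is nonconstant, then the specialization map $A(k(C))\to A_c(k)$ is injective for almost all $c\in C(k)$.
\end{teor}

\begin{lemma}\label{lemma:meeting}
If two distinct points of $A(k(C))$ have the same reduction at a place of good reduction, then their difference has infinite order.
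\end{lemma}

\begin{proof}
In residue characteristic $0$, reduction at such a place is injective on torsion \cite[VII.3.1]{Sil09}.
\end{proof}

\subsection{Fiber products of conics}

All our base changes are of the following form.

\begin{lemma}\label{lemma:cover}
Let $a_1,\dots,a_n\in k^\times$, and let $b_1,\dots,b_n\in k$ be distinct. The equations
$$t=a_iz_i^2+b_i\qquad(1\leq i\leq n)$$
define a smooth, geometrically integral affine curve. Its smooth completion $C$ is a Galois cover of the $t$-line, with group $(\Z/2\Z)^n$ generated by the sign changes $\sigma_i:z_i\mapsto-z_i$. The branch points are $b_1,\dots,b_n,\infty$. If $n=3$, then $C$ has genus $1$.
\end{lemma}

\begin{proof}
At most one $z_i$ vanishes at any point, so the Jacobian criterion gives smoothness. The elements $t-b_i$ are independent modulo squares in $\overline{k}(t)$, so Kummer theory gives geometric integrality, the group and the branch points. The inertia groups over the branch points are cyclic, hence of order $2$. For $n=3$ the Hurwitz formula reads $2g-2=-16+4\cdot4=0$.
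\end{proof}

\subsection{Thin sets}

A subset of $\P^1(k)$ is \emph{thin} if, apart from finitely many points, it is covered by the images of $W_j(k)$ for finitely many dominant maps $W_j\to\P^1$ of degree at least $2$ from integral curves. The next lemma is a case of \cite[Thm.~3.5.3]{Ser08}. We recall the proof.

\begin{lemma}\label{lemma:thin}
If $T\subset k$ is thin, then there is an $S$ such that $T$ is not dense in $k_S$.
\end{lemma}

\begin{proof}
Write $k(W_j)=K[Y]/(f_j)$ with $f_j\in k[t,Y]$ monic in $Y$. For almost all $t\in T$, some $f_j(t,Y)$ has a root in $k$. By Hilbert's irreducibility theorem there is $t_0\in k$ for which every $f_j(t_0,Y)$ is irreducible. A transitive permutation group of degree at least $2$ has an element without fixed points. By Chebotarev's theorem there is therefore a finite place $v_j$, at which $t_0$ and the coefficients of $f_j$ are integral, such that $f_j(t_0,Y)$ has no root modulo $v_j$. The congruences $t\equiv t_0\pmod{v_j}$ define a nonempty open set which contains only finitely many points of $T$.
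\end{proof}

\section{Coordinates on an RNRF-conic bundle}\label{sec:coordinates}

From now on $X$ has an RNRF-conic bundle $\varphi$, and $x$ is a coordinate on its base. This hypothesis enters only through the following proposition.

\begin{prop}\label{prop:coordinates}
There are a dense open set $V\subset\A^1$ and an open subset of $X$ isomorphic over $k$ to $V\times\A^1$ on which
$$\pi(x,z)=\alpha(x)z^2+\beta(x),$$
where $\alpha\in k[V]^\times$ and $\beta\in k[V]$. Moreover $\beta$ is nonconstant, and the fiber $\pi^{-1}(\beta(x))$ is smooth for every $x\in V$.
\end{prop}

\begin{proof}
Let $D$ be the generic fiber of $\varphi$, a curve of genus $0$ over $k(x)$. The polar divisor of $t$ on $D$ is $F|_D$, which has degree $2$. Some multiple component of $F$ meets infinitely many conics, hence dominates the $x$-line. Thus $F|_D=2Q$ with $Q$ rational over $k(x)$. It follows that $D\setminus Q$ is an affine line over $k(x)$, on which $t$ is a quadratic polynomial. Completing the square gives a coordinate $z$ with $t=\alpha z^2+\beta$, where $\alpha\in k(x)^\times$ and $\beta\in k(x)$. This spreads out to an isomorphism $\varphi^{-1}(V)\setminus F\simeq V\times\A^1$ over some $V$ on which $\alpha$, $\alpha^{-1}$ and $\beta$ are regular.

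If $\beta$ were a constant $c$, then $t-c=\alpha z^2$ would make $\{z=0\}$ a double component of $\pi^{-1}(c)$, contradicting the uniqueness of $F$. So $\beta$ is nonconstant, and the last assertion holds after removing finitely many points from $V$.
\end{proof}

\section{Base change and independent sections}\label{sec:base_change}

We show that conics with different values of $\beta$ give independent points on the fibers of $\pi$. First we check the hypothesis of Theorem~\ref{thm:Silverman}.

\begin{lemma}\label{lemma:bad}
The curve $E$ has bad reduction at some place other than $\infty$.
\end{lemma}

\begin{proof}
Take a Weierstrass equation $\eta^2=\xi^3+p\xi+q$ which is minimal over $\overline{k}[t]$. If the claim fails, then $4p^3+27q^2$ is a nonzero constant. So $(p,q)$ maps $\A^1$ to a curve of genus $1$, and must be constant. Then $X_{\overline{k}}$ is birational to the product of an elliptic curve and a line, which is not rational.
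\end{proof}

\begin{prop}\label{prop:jump}
Let $x_1,\dots,x_n\in V(k)$, put $a_i:=\alpha(x_i)$ and $b_i:=\beta(x_i)$, and assume that the $b_i$ are distinct. Then $r_t\geq r+n$ for almost all $t\in k$ such that every $(t-b_i)/a_i$ is a square in $k$.
\end{prop}

\begin{proof}
Let $C$ be the curve of Lemma~\ref{lemma:cover} and let $L:=k(C)$. Since $\pi(x_i,z_i)=t$, we have points $P_i:=(x_i,z_i)\in E(L)$. The points $P_i$ and $\sigma_iP_i=(x_i,-z_i)$ are distinct. At a place above $b_i$, both reduce to the point $(x_i,0)$ of the smooth fiber $\pi^{-1}(b_i)$. By Lemma~\ref{lemma:meeting}, $P_i-\sigma_iP_i$ has infinite order.

Suppose that $\sum_jm_jP_j\in E(K)$ with $m_j\in\Z$. The automorphism $\sigma_i$ fixes $E(K)$ and each $P_j$ with $j\neq i$. Applying $1-\sigma_i$ gives $m_i(P_i-\sigma_iP_i)=0$, so $m_i=0$. Hence $E(L)$ has rank at least $r+n$.

The place in Lemma~\ref{lemma:bad} is none of $b_1,\dots,b_n,\infty$. So $L/K$ is unramified there, and the reduction stays bad over $L$. Each $t$ in the statement lifts to $C(k)$, and Theorem~\ref{thm:Silverman} finishes the proof.
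\end{proof}

\section{Fermat's triple equation}\label{sec:Fermat}

This section does not involve $X$. For distinct $b_1,b_2,b_3\in k^\times$, we look for small $t\in k$ which make the three numbers $1-t/b_i$ squares. They are governed by the elliptic curve
$$G(b_1,b_2,b_3):\quad w^2=(1-t/b_1)(1-t/b_2)(1-t/b_3),$$
with origin at infinity, and by its point $R:=(0,1)$.

\begin{lemma}\label{lemma:rank}
Fix distinct $b_1,b_2\in k^\times$. For almost all $b_3\in k$, the point $R$ has infinite order on $G(b_1,b_2,b_3)$.
\end{lemma}

\begin{proof}
Consider $G(b_1,b_2,b)$ over $k(b)$, with $b$ an indeterminate. Over the extension $k(s)$ with $s^2=b$, the substitution $y=sw$ gives
$$y^2=(1-t/b_1)(1-t/b_2)(s^2-t),\qquad \pm R=(0,\pm s).$$
At $s=0$ the cubic has the distinct roots $b_1,b_2,0$, so the reduction is good, and $R$ and $-R$ have the same reduction. By Lemma~\ref{lemma:meeting}, $2R$ has infinite order. At $b=b_1$ exactly two roots of the cubic collide, so $G(b_1,b_2,b)$ has multiplicative reduction. Now apply Theorem~\ref{thm:Silverman} over $k(b)$.
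\end{proof}

\begin{lemma}\label{lemma:accumulate}
Assume that $R$ has infinite order on $G(b_1,b_2,b_3)$. Then every neighborhood of $0$ in $k_S$ contains infinitely many $t\in k$ such that all three numbers $1-t/b_i$ are squares in $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:cover} with $a_i=-b_i$, the smooth completion $C$ of the curve $w_i^2=1-t/b_i$ $(i=1,2,3)$ has genus $1$. Take as its origin the point $c_0$ with $t=0$ and $w_1=w_2=w_3=1$. Setting $w=w_1w_2w_3$ defines a nonconstant $k$-morphism $C\to G(b_1,b_2,b_3)$. So the two curves are isogenous over $k$, and $C(k)$ is infinite.

The infinite subgroup $C(k)$ of the compact group $\prod_{v\in S}C(k_v)$ has an accumulation point. Taking differences, we see that it accumulates at $c_0$. The function $t$ is continuous near $c_0$, vanishes there and has finite fibers, so the claim follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

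We now place a fiber of positive rank in a prescribed open set, and use the triple equation to raise the rank without leaving that set.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $U=\prod_{v\in S}U_v$, with each $U_v\subset k_v$ open and nonempty.

\medskip
\noindent\emph{Step 1: a fiber of positive rank above $U$.} The open set $\pi^{-1}(U_v)\subset X(k_v)$ is nonempty, because $\pi$ has a section. As $X$ is smooth, this set is Zariski dense, so it meets $V\times\A^1$. Since $k^2$ is dense in $k_S^2$, there is $(x_0,z_0)\in V(k)\times k$ with $\pi(x_0,z_0)\in U$. Letting $z\in k$ vary near $z_0$ gives infinitely many values $t=\alpha(x_0)z^2+\beta(x_0)$ in $U$. By Proposition~\ref{prop:jump} with $n=1$, one of them carries a smooth fiber of positive rank. After translating $t$, and with it $\beta$ and $U$, we may assume that this value is $0$.

\medskip
\noindent\emph{Step 2: three conics through points of this fiber.} The irreducible curve $\pi^{-1}(0)$ meets $V\times\A^1$ and has infinitely many $k$-points. So the equation
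$$\alpha(x)\zeta^2+\beta(x)=0$$
has infinitely many solutions $(x,\zeta)\in V(k)\times k$. Each $x$ occurs in at most two of them and $\beta$ is nonconstant, so $\beta(x)$ takes infinitely many values on these solutions. By Lemma~\ref{lemma:rank} we can choose three solutions $(x_i,\zeta_i)$ such that the $b_i:=\beta(x_i)$ are distinct and nonzero, and $R$ has infinite order on $G(b_1,b_2,b_3)$. For these solutions,
$$\frac{t-b_i}{\alpha(x_i)}=\zeta_i^2\left(1-\frac{t}{b_i}\right)\qquad(i=1,2,3).$$
By Lemma~\ref{lemma:accumulate}, infinitely many $t\in k\cap U$ make the three right-hand sides squares. By Proposition~\ref{prop:jump} with $n=3$, almost all of these $t$ satisfy $r_t\geq r+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:dense} with Lemma~\ref{lemma:thin}.
\end{proof}

\section{Examples}\label{sec:examples}

Both surfaces below are over $\Q$, and are among those shown in \cite[\S5.5]{Cos23} to have an RNRF-conic bundle.

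\begin{example}
For $y^2=x^3+t$ we can take $z=y$, $\alpha=1$ and $\beta=-x^3$. The fiber $t=17$ contains the points $(-2,3)$, $(-1,4)$ and $(2,5)$. With $t=17+\tau$, the triple equation asks for $\tau+9$, $\tau+16$ and $\tau+25$ to be squares. After scaling $w$, the associated elliptic curve is
$$w^2=(\tau+9)(\tau+16)(\tau+25),\qquad R=(0,60).$$
The point $2R$ has $\tau=(769/120)^2-50\notin\Z$, so $R$ has infinite order by the Nagell--Lutz theorem. Hence every neighborhood of $17$ in $\Q_S$ contains infinitely many $t\in\Q$ for which $y^2=x^3+t$ has three independent rational points, with $x=-2,-1,2$.
\end{example}

\begin{example}
Washington's surface $y^2=x^3+tx^2-(t+3)x+1$ has $r=1$. By Theorem~\ref{thm:dense}, the $t\in\Q$ with $r_t\geq4$ are dense in $\mathbb{R}\times\Q_{p_1}\times\dots\times\Q_{p_m}$ for any distinct primes $p_1,\dots,p_m$.
\end{example}

\begin{thebibliography}{Cos23}

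\bibitem[BT98]{BT98}
F.~Bogomolov and Yu.~Tschinkel.
\newblock Density of rational points on Enriques surfaces.
\newblock {\em Mathematical Research Letters}, 5:623--628, 1998.

\bibitem[Cos23]{Cos23}
R.~D. Costa.
\newblock {\em Geometric and arithmetic aspects of rational elliptic surfaces}.
\newblock PhD thesis, Universidade Federal do Rio de Janeiro. arXiv:2302.05485.

\bibitem[CS22]{CS22}
R.~D. Costa and C.~Salgado.
\newblock Large rank jumps on elliptic surfaces and the Hilbert property.
\newblock arXiv:2205.07801.

\bibitem[CT20]{CT20}
J.-L. Colliot-Th\'el\`ene.
\newblock Point g\'en\'erique et saut du rang du groupe de Mordell-Weil.
\newblock {\em Acta Arithmetica}, 196:93--108, 2020.

\bibitem[GS25]{GS25}
A.~Garbagnati and C.~Salgado.
\newblock Rank jumps and multisections of elliptic fibrations on K3 surfaces.
\newblock arXiv:2505.15159.

\bibitem[LS22]{LS22}
D.~Loughran and C.~Salgado.
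\newblock Rank jumps on elliptic surfaces and the Hilbert property.
\newblock {\em Annales de l'Institut Fourier}, 72(2):617--638, 2022.

\bibitem[N\'er56]{Ner56}
A.~N\'eron.
\newblock Propri\'et\'es arithm\'etiques de certaines familles de courbes alg\'ebriques.
\newblock {\em Proceedings of the International Congress of Mathematicians}, 3:481--488, 1956.

\bibitem[PS24]{PS24}
H.~Pasten and C.~Salgado.
\newblock Non-thin rank jumps for double elliptic K3 surfaces.
\newblock {\em Manuscripta Mathematica}, 2024.

\bibitem[Sal12]{Sal12}
C.~Salgado.
\newblock On the rank of the fibers of rational elliptic surfaces.
\newblock {\em Algebra \& Number Theory}, 6(7):1289--1314, 2012.

\bibitem[Ser08]{Ser08}
J.-P. Serre.
\newblock {\em Topics in Galois Theory}.
\newblock A K Peters, second edition, 2008.

\bibitem[Sil83]{Sil83}
J.~H. Silverman.
\newblock Heights and the specialization map for families of abelian varieties.
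\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 342:197--211, 1983.

\bibitem[Sil09]{Sil09}
J.~H. Silverman.
\newblock {\em The Arithmetic of Elliptic Curves}.
\newblock Springer, second edition, 2009.

\end{thebibliography}
\end{document}
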